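\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf The sign of the linking form\\[2mm] on geodesic currents}
\end{center}
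\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Sigma$ be a closed oriented surface of negative curvature. Two
null-homologous collections of periodic orbits of its geodesic flow have a linking number.
Dehornoy found that this number can be positive, and asked when this happens.
We prove that the self-linking of a null-homologous invariant measure is never positive,
and that it vanishes precisely on measured laminations. For a pair of measures
we give a necessary and sufficient condition for positive linking, and a sharp upper bound.
First, we construct an explicit Seifert current, which expresses
the linking number through the crossing angles and the $L^2$-product of the
winding number functions. Then we extend this expression to geodesic currents.
It follows that an exact volume-preserving Anosov flow on the unit tangent
bundle of $\Sigma$ has non-zero helicity.
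\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Linking of periodic orbits of the geodesic flow}

Let $\Sigma$ be a closed connected oriented surface with a Riemannian metric of curvature
$K<0$, and $Y$ its unit tangent bundle, oriented as the product of the base and the fiber.
An oriented closed geodesic lifts to a periodic orbit of the geodesic flow, which is a knot in $Y$.
When two collections $\gamma,\gamma'$ of such geodesics are homologous to zero and
have no common component, their lifts have a linking number $\Lk(\gamma,\gamma')$.

Weighted collections of closed geodesics are dense in the cone of finite invariant
measures, also called {\bf geodesic currents}. We denote by $\CC_0$ the cone of null-homologous
currents. The linking number has a unique continuous extension to $\CC_0\times\CC_0$
(Proposition~\ref{prop_extension}). The simplest elements of $\CC_0$ are the {\bf measured laminations},
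that is, the currents which are invariant under the reversal of geodesics and
have no transverse self-intersections. Our main result describes the sign of $\Lk$ on the diagonal.

\begin{theorem}\label{thm_intro_self}
For every $\mu\in\CC_0$ one has $\Lk(\mu,\mu)\le 0$. The equality holds if and only if
$\mu$ is a measured lamination.
\end{theorem}

\begin{proof} Theorem~\ref{thm_main}. \end{proof}

Off the diagonal both signs occur. A current $\mu\in\CC_0$ has a winding number
function $f_\mu$ on $\Sigma$, which we normalize by $\int_\Sigma Kf_\mu\,dA=0$. For two collections, put
$\Theta(\gamma,\gamma')=\sum_p(\pi-\theta_p)$, where $p$ runs over their transverse crossings and
$\theta_p\in(0,\pi)$ is the angle between the two velocities. For currents the sum becomes an integral
(Definition~\ref{def_theta}).

\begin{theorem}\label{thm_intro_pairs}
Let $\mu,\nu\in\CC_0$.
\begin{enumerate}
\item[(i)] $\Lk(\mu,\nu)>0$ if and only if $\int_\Sigma Kf_\mu f_\nu\,dA>\Theta(\mu,\nu)$.
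\item[(ii)] $\Lk(\mu,\nu)\le\sqrt{\Lk(\mu,\mu)\Lk(\nu,\nu)}$. The two sides are equal and positive
if and only if $c\mu+\nu$ is a measured lamination for some $c>0$, while $\mu$ is not.
\item[(iii)] Among the null-homologous primitive closed geodesics of length at most $T$,
all but an exponentially small proportion link negatively with every non-zero element of $\CC_0$.
\end{enumerate}
\end{theorem}

\begin{proof} Theorem~\ref{thm_main} and Proposition~\ref{prop_rare}. \end{proof}

\subsection{Left-handed flows and Dehornoy's question}

The subject goes back to Birkhoff \cite{Bi}, who constructed surfaces transverse to the geodesic
flow and bounded by a symmetric collection of orbits, one which contains every
geodesic with both orientations. With our conventions, his construction shows that such a collection
links non-positively with all the others; see also \cite{AC,DIT}.

Ghys \cite{Gh2} calls a flow on a homology sphere {\bf left-handed} if any two invariant
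measures link negatively, and he asked to what extent geodesic flows have this property.
Dehornoy \cite{De2} proved that it holds for the hyperbolic spheres with three cone points,
and for no other closed orientable hyperbolic orbifold. In \cite{De1} he exhibited two null-homologous
collections on a surface of genus two with positive linking number. He reported that such pairs
are rare in computer experiments, and asked for their characterization in negative curvature.
Theorem~\ref{thm_intro_pairs} answers this question by a numerical criterion, which can also be
read off a diagram of the curves (Corollary~\ref{cor_euler}), and it accounts for the rarity.
Theorem~\ref{thm_intro_self} says that the sign expected by Ghys does survive on the diagonal,
on every surface.

The sign was previously known for special measures, such as the symmetric ones.
Marty \cite{Ma} characterized the Anosov flows which are orbit equivalent to Reeb flows in terms of
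a measure which links with one sign with all the null-homologous ones.
Averages of linking numbers of periodic orbits were related to Arnold's helicity \cite{Ar} in \cite{Co,CS}.
For magnetic flows on surfaces, Paternain \cite{Pa} showed that the vanishing of helicity
is a very restrictive condition. Theorem~\ref{thm_intro_self} applies to all null-homologous invariant
measures, and therefore it passes through orbit equivalences. This gives the non-vanishing
of helicity for all exact volume-preserving Anosov flows on $Y$ (Corollary~\ref{cor_helicity}).

\subsection{Crossing angles and winding numbers}

Both theorems are deduced from the identity
\begin{equation}\label{eq_intro}
2\pi\Lk(\gamma,\gamma')=-\sum_p(\pi-\theta_p)+\int_\Sigma Kf_\gamma f_{\gamma'}\,dA .
\end{equation}
Identities of this type are known in the theory of immersed curves.
Lanzat and Polyak \cite{LP} expressed Arnold's invariant $J^+$ of a plane curve
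through its curvature, its winding numbers and the angles at its double points, and
T.~Friesen extended their formula to null-homologous curves on closed surfaces. The combinatorial
counterparts belong to Turaev's theory of shadows \cite{Tu}; see also \cite{Po}.
We regard \eqref{eq_intro} as a two-curve version of these results, and give a direct proof.
Other formulas for linking numbers in unit tangent bundles are found in \cite{DR,Sim}.
The point of the present paper is that for geodesics in negative curvature the two terms of
\eqref{eq_intro} extend continuously to currents and have the same sign on the diagonal.

Let us illustrate this with a simple closed geodesic $\gamma$ which separates $\Sigma$.
There are no crossings, and $f_\gamma$ is a non-zero step function.
Since $K<0$, the right hand side of \eqref{eq_intro} is negative for $\gamma'=\gamma$.
Reversing the orientation of $\gamma'$ changes the sign of $f_{\gamma'}$, so $\gamma$ links
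positively with its own reverse. In general, the crossings always contribute negatively,
and positive linking can only come from a negative correlation of the winding numbers.

\section{Preliminaries}

\subsection{The unit tangent bundle}

In this subsection and in Section~\ref{sec_seifert}, $\Sigma$ is any closed connected oriented
Riemannian surface with $\chi(\Sigma)\neq0$. We use the same letter for a form on $\Sigma$ and
for its pullback to $Y$.

Let $\psi$ be the Levi-Civita connection form on $Y$. It restricts to the angle form on the fibers,
it vanishes on parallel vector fields along curves, and
\[
d\psi=-K\,dA .
\]
We orient $Y$ by $dA\wedge\psi$. The Euler number of $Y\to\Sigma$ is non-zero, hence the projection
induces an isomorphism $H_1(Y,\R)\to H_1(\Sigma,\R)$.

\begin{definition}
A {\bf collection} is a finite sum $\gamma=\sum m_i\gamma_i$, where $m_i>0$ are real numbers and $\gamma_i$
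are distinct primitive oriented closed geodesics, parametrized by arc length. Its {\bf lift}
$\vec\gamma$ is the real 1-cycle in $Y$ formed by the curves $\dot\gamma_i$ with the weights $m_i$.
\end{definition}

A geodesic and its reverse are considered as different components; their lifts are disjoint.
A {\bf crossing} of $\gamma=\sum m_i\gamma_i$ and $\gamma'=\sum m'_j\gamma'_j$ is a pair of parameter values
with $\gamma_i(t)=\gamma'_j(t')$ and linearly independent velocities. In all sums, it is counted
with the weight $m_im'_j$.

If $\gamma$ is null-homologous over $\R$, there is a function $f$, locally constant on
the complement of $\gamma$ and unique up to a constant, such that
\begin{equation}\label{eq_winding}
\int_\gamma\zeta=\int_\Sigma f\,d\zeta\qquad\text{for all 1-forms }\zeta .
\end{equation}
We call it a {\bf winding number function}. Since $\int K\,dA\ne0$, exactly one of these
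functions satisfies $\int Kf\,dA=0$. It is denoted by $f_\gamma$.

The linking number of two disjoint null-homologous real 1-cycles in $Y$
is the intersection number of a 2-chain bounding the first with the second. It is symmetric,
and any 2-current with the correct boundary can be used to compute it.
We write $\Lk(\gamma,\gamma')$ for the linking number of $\vec\gamma$ and $\vec\gamma'$.

\subsection{Geodesic currents}\label{sub_currents}

Assume now that $K<0$. We recall the basic facts about geodesic currents, following \cite{Bo1,Bo2};
our currents are oriented.

Write $\Sigma=\widetilde\Sigma/\Gamma$, and let $\GG$ be the space of oriented complete geodesics of the universal
cover $\widetilde\Sigma$. The geodesics which meet a given compact set form a compact subset of $\GG$.
A {\bf geodesic current} is a $\Gamma$-invariant Radon measure on $\GG$. The currents form a cone $\CC$,
which we equip with the weak-$*$ topology. Multiplying by arc length, one identifies $\CC$
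homeomorphically with the cone of finite flow-invariant measures on $Y$. We denote
the measure which corresponds to $\mu$ by $m_\mu$.
A closed geodesic gives the counting measure on the set of its lifts to $\widetilde\Sigma$.
The reversal of geodesics is denoted by $\mu\mapsto\bar\mu$.

A current defines a closed 1-current $\zeta\mapsto\int_Y\zeta(v)\,dm_\mu(v)$ on $\Sigma$, and hence
a class $[\mu]\in H_1(\Sigma,\R)$, which depends continuously on $\mu$.
We put $\CC_0=\{\mu\in\CC\mid[\mu]=0\}$.

Let $\PP\subset\GG\times\GG$ be the open set of pairs which cross transversally.
The group $\Gamma$ acts on $\PP$ freely and properly, so $\mu\times\nu$ descends to a measure on $\PP/\Gamma$.
Its total mass is the {\bf intersection number} $i(\mu,\nu)$.

\begin{theorem}\label{thm_bonahon}
The function $i$ is finite and continuous on $\CC\times\CC$. The positive multiples
of primitive closed geodesics are dense in $\CC$.
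\end{theorem}

\begin{proof} \cite[\S4]{Bo1} and \cite{Sig}. \end{proof}

\begin{lemma}\label{lem_density}
Let $Z$ be a finite set of oriented closed geodesics. Then every $\mu\in\CC_0$ is a limit
of null-homologous collections with no component in $Z$.
\end{lemma}

\begin{proof}
The invariant probability measures form a convex set with more than one point, so this set has no
isolated points. Therefore the density statement in Theorem~\ref{thm_bonahon} remains true when the
geodesics in $Z$ are discarded. Choose $c_n\delta_n\to\mu$, where $c_n>0$ and $\delta_n\notin Z$ are
primitive closed geodesics. Then $c_n[\delta_n]\to0$.

The map $\CC\to H_1(\Sigma,\R)$ is surjective. By the same density, there is a finite set $E$ of primitive closed
geodesics, disjoint from $Z$, whose classes span $H_1(\Sigma,\R)$ with non-negative coefficients.
We can then write $-c_n[\delta_n]$ as the class of a non-negative combination $e_n$ of elements of $E$, with coefficients
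tending to zero. The collections $c_n\delta_n+e_n$ have the required properties.
\end{proof}

\section{A Seifert current for a collection of geodesics}\label{sec_seifert}

Let $\gamma=\sum m_i\gamma_i$ be a null-homologous collection, $\ell_i$ the length of $\gamma_i$, and $f=f_\gamma$.
The form $Kf\,dA$ is bounded and has zero integral. Solving the Poisson equation, we find a
1-form $\zeta$ on $\Sigma$ with
\[
d\zeta=Kf\,dA .
\]
It is of class $W^{1,p}$ for all $p<\infty$. In particular, $\zeta$ is continuous and \eqref{eq_winding} applies to it.

Consider the cylinder $T_i=(\R/\ell_i\Z)\times[0,2\pi]$, oriented by $dt\wedge d\phi$.
We map it to $Y$ by sending $(t,\phi)$ to the vector $\dot\gamma_i(t)$ rotated through the angle $\phi$.
Since $\gamma_i$ is a geodesic, the pullback of $\psi$ to $T_i$ is $d\phi$. Define a 2-current $S$ on $Y$ by
\begin{equation}\label{eq_seifert}
2\pi S(\Omega)=\int_Y(f\psi+\zeta)\wedge\Omega+\sum_im_i\int_{T_i}(\pi-\phi)\,\Omega ,
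\end{equation}
where $\Omega$ is a smooth 2-form.

\begin{proposition}\label{prop_boundary}
The boundary of $S$ is $\vec\gamma$.
\end{proposition}

\begin{proof}
Let $b$ be a smooth 1-form on $Y$, and write $b=b_t\,dt+b_\phi\,d\phi$ on $T_i$.
By \eqref{eq_winding}, the boundary of the 3-chain $f\cdot[Y]$ is $\sum m_iT_i$. We have
$\psi\wedge db=-K\,dA\wedge b-d(\psi\wedge b)$, and $\psi\wedge b=-b_t\,dt\wedge d\phi$ on $T_i$.
The Stokes formula gives
\begin{align*}
\int_Yf\psi\wedge db&=-\int_YKf\,dA\wedge b+\sum_im_i\int_{T_i}b_t\,dt\wedge d\phi,\\
\int_Y\zeta\wedge db&=\int_YKf\,dA\wedge b .
\end{align*}
On $T_i$ we have $db=(\partial_tb_\phi-\partial_\phi b_t)\,dt\wedge d\phi$. The first summand has zero integral
in $t$. Integrating the second by parts in $\phi$, and using $b_t(t,0)=b_t(t,2\pi)$, we obtain
\[
\int_{T_i}(\pi-\phi)\,db=2\pi\int_0^{\ell_i}b_t(t,0)\,dt-\int_{T_i}b_t\,dt\wedge d\phi .
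\]
Substituting these three identities in \eqref{eq_seifert}, we get $S(db)=\int_{\vec\gamma}b$.
\end{proof}

\begin{theorem}\label{thm_formula}
Let $\gamma,\gamma'$ be null-homologous collections without common components. Then
\[
2\pi\Lk(\gamma,\gamma')=-\sum_p(\pi-\theta_p)+\int_\Sigma Kf_\gamma f_{\gamma'}\,dA ,
\]
where $p$ runs over the crossings of $\gamma$ and $\gamma'$, and $\theta_p\in(0,\pi)$ is the angle between the velocities.
\end{theorem}

\begin{proof}
We intersect $S$ with $\vec\gamma'$. Assume first that no component of $\gamma'$ is the reverse of
a component of $\gamma$. Then $\vec\gamma'$ meets the cylinders $T_i$ transversally, at interior points
which correspond to the crossings.

The first term of \eqref{eq_seifert} contributes the integral of $f\psi+\zeta$ over $\vec\gamma'$.
The form $\psi$ vanishes along the lift of a geodesic. By \eqref{eq_winding} applied to $\gamma'$,
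this integral is equal to
\[
\int_{\gamma'}\zeta=\int_\Sigma f_{\gamma'}\,d\zeta=\int_\Sigma Kf_\gamma f_{\gamma'}\,dA .
\]
Now consider an intersection point $(t,\phi)\in T_i$, and let $v$ be the tangent vector of $\vec\gamma'$
at this point. Then $(dA\wedge\psi)(\partial_t,\partial_\phi,v)=-\sin\phi$. If $\phi<\pi$, the intersection is negative and
$\theta_p=\phi$. If $\phi>\pi$, it is positive and $\theta_p=2\pi-\phi$. In both cases the sign
multiplied by the weight $\pi-\phi$ equals $-(\pi-\theta_p)$. This proves the formula.

Suppose that some components of $\gamma'$ are reverses of components of $\gamma$. We replace each of them
by an equidistant curve at a small distance $\varepsilon$, lifted by its unit tangent vector.
This does not change the linking number. The new curve is disjoint from the branch of $\gamma$
which it follows, and its crossings with the other branches converge to the crossings of
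$\gamma'$ with $\gamma$. The restriction of $\psi$ to its lift is given by the geodesic curvature, which tends
to zero uniformly, while $f$ is bounded and $\zeta$ is continuous. Letting $\varepsilon\to0$ in the
above computation, we get the same formula.
\end{proof}

The linking number can be computed without measuring any angles. Suppose that $\gamma\cup\gamma'$
has only transverse double points. The {\bf Euler measure} of a complementary region $F$ with
$n_F$ corners is $e(F)=\chi(F)-n_F/4$. For a function $u$ which is constant on these regions,
put $e(u)=\sum_Fu(F)e(F)$.

\begin{corollary}\label{cor_euler}
In this situation, let $f,f'$ be arbitrary winding number functions of $\gamma,\gamma'$, and $N$ the
weighted number of crossings of $\gamma$ with $\gamma'$. Then
\[
\Lk(\gamma,\gamma')=e(ff')-\frac{e(f)\,e(f')}{\chi(\Sigma)}-\frac N4 .
\]
\end{corollary}

\begin{proof}
We identify $Y$ with the space of tangent rays, so that the lifts do not depend on the metric.
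Choose a metric which is Euclidean near the double points, with the two branches as coordinate axes,
and is a product near the remaining arcs. For this metric all the curves are geodesics and all the angles are right.
The Gauss--Bonnet formula gives $\int_FK\,dA=2\pi e(F)$. Hence $f_\gamma=f-e(f)/\chi(\Sigma)$,
and similarly for $\gamma'$. It remains to apply Theorem~\ref{thm_formula}.
\end{proof}

\begin{example}\label{ex_separating}
Let $\gamma$ be a simple closed geodesic which cuts $\Sigma$ into $D_1$ and $D_2$, with $D_1$ on its left.
Then $f_\gamma=1_{D_1}-\chi(D_1)/\chi(\Sigma)$ and $f_{\bar\gamma}=-f_\gamma$. Theorem~\ref{thm_formula} gives
\[
\Lk(\gamma,\bar\gamma)=-\frac{\chi(D_1)\chi(D_2)}{\chi(\Sigma)} .
\]
For a great circle this is $-1/2$, the linking number of two Hopf fibers in $\R P^3$.
On a hyperbolic surface of genus two it is $+1/2$.
\end{example}

\section{The linking form on geodesic currents}

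From now on we assume that $K<0$. For functions on $\Sigma$ we write
\[
\langle u,u'\rangle=\int_\Sigma|K|\,uu'\,dA,\qquad\|u\|^2=\langle u,u\rangle .
\]

\subsection{Continuity}

We extend the two terms of Theorem~\ref{thm_formula} separately.

\begin{definition}\label{def_theta}
Let $\theta\colon\PP/\Gamma\to(0,\pi)$ be the angle between the velocities of two geodesics at their
common point. For $\mu,\nu\in\CC$, put
\[
\Theta(\mu,\nu)=\int_{\PP/\Gamma}(\pi-\theta)\,d(\mu\times\nu).
\]
\end{definition}

\begin{lemma}\label{lem_theta}
The function $\Theta$ is symmetric, non-negative and continuous. It vanishes if and only if
$i(\mu,\nu)=0$. Moreover, $\Theta(\mu,\nu)+\Theta(\bar\mu,\nu)=\pi\,i(\mu,\nu)$.
\end{lemma}

\begin{proof}
The integrand is symmetric and strictly positive, and the reversal of one geodesic replaces $\theta$ by $\pi-\theta$.
This gives everything except continuity. Let $\mu_n\to\mu$ and $\nu_n\to\nu$. The measures $\mu_n\times\nu_n$
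converge to $\mu\times\nu$ on the compactly supported continuous functions on $\PP/\Gamma$. By
Theorem~\ref{thm_bonahon} their total masses converge as well. Hence they converge on all bounded
continuous functions, and in particular on $\pi-\theta$.
\end{proof}

\begin{lemma}\label{lem_winding}
For every $\mu\in\CC_0$ there is a unique $f_\mu\in L^\infty(\Sigma)$ such that $\langle f_\mu,1\rangle=0$ and
\begin{equation}\label{eq_winding_current}
\int_Y\zeta(v)\,dm_\mu(v)=\int_\Sigma f_\mu\,d\zeta\qquad\text{for all smooth 1-forms }\zeta .
\end{equation}
The map $\mu\mapsto f_\mu$ is linear, it is continuous as a map to $L^2(\Sigma)$, and $f_{\bar\mu}=-f_\mu$.
\end{lemma}

\begin{proof}
The left hand side of \eqref{eq_winding_current} is a closed 1-current which is homologous to zero.
Therefore the equation has a solution in distributions, unique up to a constant.
The normalization determines the constant. Linearity and the last assertion follow from uniqueness.
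It remains to prove boundedness and continuity.

Let $B\subset\widetilde\Sigma$ be a closed ball which projects onto $\Sigma$. For $g\in\GG$, denote by $h_g$ the indicator
function of the open half-plane to the left of $g$, and by $a(g)$ its average over $B$. The function
$a$ is continuous on $\GG$. Put
\[
F_\mu(x)=\int_\GG\bigl(h_g(x)-a(g)\bigr)\,d\mu(g),\qquad x\in B .
\]
The integrand is bounded by $1$ and vanishes outside the compact set $\GG_B$ of geodesics meeting $B$.
Thus $|F_\mu|\le\mu(\GG_B)$. If $\zeta$ is supported in the interior of $B$, then
$\int(h_g-a(g))\,d\zeta=\int_g\zeta$. Integrating over $g$, we see that $F_\mu$ satisfies the lift of
\eqref{eq_winding_current} in the interior of $B$. So it differs there from the lift of $f_\mu$ by a constant, and $f_\mu$ is bounded.

Now let $\mu_n\to\mu$. For a fixed $x$, the integrand is discontinuous only at the geodesics passing
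through $x$. By the Fubini theorem, this set has $\mu$-measure zero for almost all $x$.
For such $x$ we have $F_{\mu_n}(x)\to F_\mu(x)$. The numbers $\mu_n(\GG_B)$ are bounded, so
$F_{\mu_n}\to F_\mu$ in $L^2(B)$ by dominated convergence. The normalizing constants are the
$|K|$-weighted averages over a fundamental domain contained in $B$, so they converge too.
\end{proof}

\begin{proposition}\label{prop_extension}
The linking number of null-homologous collections without common components has a unique continuous extension
to $\CC_0\times\CC_0$. It is given by
\begin{equation}\label{eq_main}
-2\pi\Lk(\mu,\nu)=\Theta(\mu,\nu)+\langle f_\mu,f_\nu\rangle .
\end{equation}
\end{proposition}

\begin{proof}
The right hand side is continuous by Lemmas~\ref{lem_theta} and \ref{lem_winding}.
It has the correct value on the pairs of collections without common components by Theorem~\ref{thm_formula},
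and these pairs are dense by Lemma~\ref{lem_density}.
\end{proof}

\subsection{Positive linking is exponentially rare}

Adding \eqref{eq_main} for $\mu$ and for $\bar\mu$, we recover the formula which comes from Birkhoff's surfaces:
\begin{equation}\label{eq_birkhoff}
\Lk(\mu+\bar\mu,\nu)=-\tfrac12\,i(\mu,\nu).
\end{equation}
In the next proof, we pass from one measure which links negatively with all the others to the
nearby periodic orbits. This idea was used in \cite{CDHR} to construct Birkhoff sections.

\begin{proposition}\label{prop_rare}
Let $N(T)$ be the number of null-homologous primitive oriented closed geodesics of length at most $T$,
and $N'(T)$ the number of those which satisfy $\Lk(\gamma,\nu)\ge0$ for some non-zero $\nu\in\CC_0$.
Then $N'(T)/N(T)=O(e^{-\delta T})$ for some $\delta>0$.
\end{proposition}

\begin{proof}
Let $h$ be the topological entropy of the geodesic flow, and $\beta$ the current of the
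probability measure of maximal entropy. This measure is unique and has full support.
Therefore $\bar\beta=\beta$, which implies $\beta\in\CC_0$, and $i(\beta,\nu)>0$ for all $\nu\ne0$.
By \eqref{eq_birkhoff}, $\Lk(\beta,\nu)=-i(\beta,\nu)/4<0$ for all non-zero $\nu\in\CC_0$.

The null-homologous invariant probability measures form a compact set. By Proposition~\ref{prop_extension},
$\beta$ has an open neighborhood $\UU$ in the space of invariant probability measures such that
$\Lk(\mu,\nu)<0$ for all $\mu\in\UU\cap\CC_0$ and all non-zero $\nu\in\CC_0$.

We use two counting results. By Kifer's large deviation theorem \cite{Ki}, the number of periodic orbits
of length at most $T$ whose normalized measure lies outside a given neighborhood of $\beta$ is $O(e^{h'T})$
for some $h'<h$. This bounds $N'(T)$. On the other hand, $N(T)\sim Ce^{hT}/T^{g+1}$, where $g$ is the
genus of $\Sigma$ and $C>0$ (\cite{La,Pol}). The claim follows for any $\delta<h-h'$.
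\end{proof}

\subsection{Helicity}

Let $X$ be a smooth nowhere vanishing vector field on $Y$ which preserves a positive smooth volume form $\Vol$.
It is called {\bf exact} if $\iota_X\Vol=d\eta$ for some 1-form $\eta$. Its {\bf helicity} is $\int_Y\eta\wedge d\eta$.

Assume that $H\colon Y\to Y$ is an orbit equivalence, that is, a homeomorphism taking the oriented orbits of $X$ to
the oriented orbits of the geodesic flow. The invariant measures of a nowhere vanishing vector field
are the same as the holonomy-invariant transverse measures of its orbit foliation. Hence $H$ induces
a linear homeomorphism $H_*$ from the cone of $X$-invariant measures to $\CC$. It takes periodic
orbits to periodic orbits with the same weight, and it respects supports.
The following is a version of Arnold's interpretation of helicity \cite{Ar}; compare \cite{Co,CS}.

\begin{proposition}\label{prop_helicity}
If $X$ is exact, then $\mu=H_*\Vol$ belongs to $\CC_0$, and the helicity of $X$ is equal to $\deg(H)\Lk(\mu,\mu)$.
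\end{proposition}

\begin{proof}
On periodic orbits, $H_*$ is compatible with the action of $H$ on $H_1(Y,\R)$.
By density and continuity, the same holds for all invariant measures. The homology class of the
invariant measure $\Vol$ is Poincar\'e dual to $[\iota_X\Vol]=0$, so $\mu\in\CC_0$.

Let $c$ be a null-homologous weighted collection of periodic orbits of $X$. There is a 1-form $\sigma$,
smooth outside $c$, such that $d\sigma$ is the current of integration over $c$, and which near each component of $c$
is a constant multiple of the angular form of a tubular neighborhood plus a smooth form.
Indeed, one cuts off the angular forms, and corrects the result by a primitive of a smooth exact 2-form.
The integral of $\sigma$ over a null-homologous cycle disjoint from $c$ is its linking number with $c$.

Since $X$ is smooth and tangent to $c$, the function $\sigma(X)$ is bounded. It is continuous outside $c$,
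which has volume zero. By Lemma~\ref{lem_density}, $\Vol$ is a limit of null-homologous
weighted collections $c_n$ of periodic orbits disjoint from $c$. A homeomorphism multiplies linking numbers by its degree.
Therefore
\[
\deg(H)\Lk(H_*c,\mu)=\lim_n\int_{c_n}\sigma=\int_Y\sigma(X)\Vol=\int_Y\sigma\wedge d\eta=\int_c\eta .
\]
Now let $c$ tend to $\Vol$. The left hand side tends to $\deg(H)\Lk(\mu,\mu)$ by Proposition~\ref{prop_extension}, and
the right hand side tends to $\int_Y\eta(X)\Vol=\int_Y\eta\wedge d\eta$.
\end{proof}

\subsection{Self-linking is non-positive}

We can now prove the main theorem.

\begin{theorem}\label{thm_main}
Let $\Sigma$ be a closed connected oriented surface of negative curvature, and $\mu,\nu\in\CC_0$.
\begin{enumerate}
\item[(a)] $\Lk(\mu,\mu)\le0$, with equality if and only if $\mu=\bar\mu$ and $i(\mu,\mu)=0$, that is,
if and only if $\mu$ is a measured lamination.
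\item[(b)] $\Lk(\mu,\nu)>0$ if and only if $\int_\Sigma Kf_\mu f_\nu\,dA>\Theta(\mu,\nu)$.
\item[(c)] $\Lk(\mu,\nu)\le\sqrt{\Lk(\mu,\mu)\Lk(\nu,\nu)}$. The two sides are equal and positive if and only if
$c\mu+\nu$ is a measured lamination for some $c>0$, while $\mu$ is not.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq_main}, we have $-2\pi\Lk(\mu,\mu)=\Theta(\mu,\mu)+\|f_\mu\|^2\ge0$. By Lemma~\ref{lem_theta},
the equality holds if and only if
\begin{equation}\label{eq_null}
i(\mu,\mu)=0\quad\text{and}\quad f_\mu=0 .
\end{equation}
A measured lamination satisfies \eqref{eq_null}, because $f_\mu=f_{\bar\mu}=-f_\mu$.

Conversely, assume \eqref{eq_null}. Since $\PP$ is open, no two geodesics in the support of $\mu$ cross.
So the support of $m_\mu$ meets each fiber of $Y\to\Sigma$ in a subset of a pair of opposite vectors.
Disintegrate $m_\mu$ over its projection to $\Sigma$. By \eqref{eq_winding_current} with $f_\mu=0$, almost every
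conditional measure has barycenter zero. It therefore gives the same weight to the two opposite vectors.
This means that $\mu=\bar\mu$, and proves (a).

Part (b) is a restatement of \eqref{eq_main}. For (c), we use \eqref{eq_main} and the Cauchy--Schwarz inequality:
\[
2\pi\Lk(\mu,\nu)\le-\langle f_\mu,f_\nu\rangle\le\|f_\mu\|\,\|f_\nu\|\le2\pi\sqrt{\Lk(\mu,\mu)\Lk(\nu,\nu)} .
\]
These four numbers are equal and positive if and only if $f_\nu=-cf_\mu\ne0$ for some $c>0$ and
$\Theta(\mu,\nu)=\Theta(\mu,\mu)=\Theta(\nu,\nu)=0$. Equivalently, $c\mu+\nu$ satisfies \eqref{eq_null} and $\mu$ does not.
By the proof of (a), this is the condition stated in (c).
\end{proof}

Example~\ref{ex_separating} shows that the equality in (c) is attained, with a positive value, on every such surface.

\begin{corollary}\label{cor_helicity}
An exact volume-preserving smooth flow on $Y$ which is orbit equivalent to the geodesic flow has non-zero helicity.
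In particular, this is true for every exact volume-preserving Anosov flow on $Y$.
\end{corollary}

\begin{proof}
The current $\mu=H_*\Vol$ has full support, so it is not a measured lamination. The first claim
follows from Proposition~\ref{prop_helicity} and Theorem~\ref{thm_main}~(a). By a theorem of Ghys \cite{Gh1}, an Anosov
flow on a circle bundle over $\Sigma$ is orbit equivalent to the lift of the geodesic flow to a finite
fiberwise cover of $Y$. When the bundle is $Y$ itself, comparison of the Euler numbers shows that the cover has degree one.
\end{proof}

\begin{remark}
A closed oriented negatively curved 2-orbifold has a finite cover, of some degree $d$, which is a surface.
The induced map of unit tangent bundles is a $d$-fold covering, and taking preimages multiplies
linking numbers by $d$. Therefore Theorem~\ref{thm_main} holds for orbifolds as well, with
$\Theta$ and the integrals computed on the cover and divided by $d$.
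\end{remark}

\end{document}
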